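\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator*{\argmin}{arg\,min}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
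\newtheorem{remark}[theorem]{Remark}

\title{No FISTA for Sampling:\\ Polynomial Lower Bounds for Proximal Log-Concave Samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi\propto e^{-f-g}$ on $\R^d$, where $f$ is smooth and strongly convex with condition number $\kappa$ and $g$ is convex. FISTA approximates the mode of $\pi$ with a number of proximal steps that does not depend on $d$, and for $g=0$ and $\kappa\le2$ one can sample from $\pi$ with $d^{o(1)}$ gradient queries. We prove that neither fact extends to composite sampling. Already for $\kappa\le 2$, every sampler needs
\[
\widetilde\Omega\big(d^{1/8}\big)
\]
adaptive rounds. This holds even if the sampler knows $f$ and the mode, and may in each round request superpolynomially many proximal points, subgradients and restricted Gaussian samples of $g$, at arbitrary step sizes and temperatures. With subgradients, restricted Gaussian samples and superpolynomially accurate denoisers at unit temperature, the number of queries must be
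\[
\widetilde\Omega\big((\kappa^2d)^{1/5}\big),\qquad 2\le\kappa\le d^2 .
\]
The proofs use an oscillating statistic that is cheap to move at zero temperature, but rigid under thermal noise.
\end{abstract}

\section{Introduction}

Composite log-concave distributions have the form
\begin{equation}\label{eq:target}
\pi(\dd\xi)\propto e^{-f(\xi)-g(\xi)}\dd\xi,\qquad \xi\in\R^d,
\end{equation}
where $f$ is smooth and $g:\R^d\to(-\infty,+\infty]$ is convex. The term $g$ encodes a constraint or a non-smooth prior. Proximal samplers access it through
\begin{equation}\label{eq:oracles}
\prox_{hg}(y)=\argmin_\xi\Big\{g(\xi)+\frac{\|\xi-y\|^2}{2h}\Big\}
\qquad\text{or}\qquad
\mu^g_{y,h,\lambda}(\dd\xi)\propto\exp\Big(-\lambda g(\xi)-\frac{\|\xi-y\|^2}{2h}\Big)\dd\xi .
\end{equation}
A draw from $\mu^g_{y,h,1}$ is a call to the \emph{restricted Gaussian oracle} (RGO) of \cite{STL,LST}. The mean of $\mu^g_{y,h,1}$ is the denoiser of the prior $e^{-g}$ at noise variance $h$.

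In optimisation, a term $g$ with an available proximal map costs nothing: FISTA has the same rate as Nesterov's method for $f$ alone \cite{BT,Nes}. Borkowski and N\"usken \cite{BN} showed that underdamped Langevin dynamics attains the continuous-time rates of accelerated optimisation, and pointed out that their proof splits the free energy much as FISTA splits its objective. We ask whether the analogy extends to algorithms, that is, whether sampling has a FISTA. The answer is no, whichever of the oracles in \eqref{eq:oracles} are used.

Call $(f,g)$ \emph{$\kappa$-admissible} if
\begin{itemize}[nosep]
\item $f\in C^\infty(\R^d)$ satisfies $\alpha I_d\preceq\nabla^2f\preceq\kappa\alpha I_d$ for some $\alpha>0$,
\item $g$ is closed and convex, and its domain has non-empty interior,
\item both functions are minimised at the origin.
\end{itemize}
An algorithm knows $f$ completely, may be randomised, and has unlimited computation. With $B:=\lceil\exp(\ln^3d)\rceil$, we consider four types of queries to $g$.
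\begin{enumerate}[label=(O\arabic*),nosep]
\item Given $\xi$, return $g(\xi)$ and the subdifferential $\partial g(\xi)$.
\item Given $y$ and $h>0$, return $B$ independent samples from $\mu^g_{y,h,1}$.
\item Given $y$, $h>0$ and $\lambda>0$, return $B$ independent samples from $\mu^g_{y,h,\lambda}$.
\item Given $y$ and $h>0$, return $\prox_{hg}(y)$ exactly.
\end{enumerate}
A \emph{round} is a collection of queries chosen before any of their answers is seen. Below, $d_0$ is an absolute constant.

\begin{theorem}[All proximal oracles, in parallel]\label{thm:chain}
For every $d\ge d_0$ there are a function $f$ and a family $\mathcal G$ such that $(f,g)$ is $2$-admissible for all $g\in\mathcal G$ and the following holds. If an algorithm uses at most
\[
\frac{d^{1/8}}{\ln^5d}
\]
rounds, each consisting of at most $B$ queries of types \textup{(O1)--(O4)}, then its output $\widehat\xi$ satisfies $\TV(\Law(\widehat\xi),\pi)\ge1-1/d$ for some $g\in\mathcal G$.
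\end{theorem}

For sequential algorithms that work at unit temperature, we obtain a larger exponent and a dependence on $\kappa$:

\begin{theorem}[Unit-temperature oracles]\label{thm:coupon}
For every $d\ge d_0$ and $2\le\kappa\le d^2$ there are a function $f$ and a family $\mathcal G$ such that $(f,g)$ is $\kappa$-admissible for all $g\in\mathcal G$ and the following holds. If an algorithm makes at most
\begin{equation}\label{eq:N}
\frac{(\kappa^2d)^{1/5}}{\ln^{15}d}
\end{equation}
queries of types \textup{(O1)} and \textup{(O2)}, then its output $\widehat\xi$ satisfies $\TV(\Law(\widehat\xi),\pi)\ge1-2/\ln d$ for some $g\in\mathcal G$.
\end{theorem}

\begin{remark}[Scope]
Liu and Chewi \cite{LC} sample from \eqref{eq:target} with $\widetilde O(\kappa\sqrt d)$ gradient and RGO calls. At fixed $\kappa$, the complexity in both of our models is therefore $d^{\Theta(1)}$. We do not determine the exact exponent. Our bounds count queries to $g$; they say nothing about the number of gradient queries to $f$ when $g$ is fully known. They also use that the step size $h$ in \eqref{eq:oracles} is a scalar, as is standard, and they do not cover matrix-valued step sizes.
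\end{remark}

\textbf{Outline.} Section \ref{sec:opt} compares the two theorems with optimisation and with smooth sampling. Section \ref{sec:heur} explains the constructions, and Section \ref{sec:related} reviews earlier work. Section \ref{sec:prelim} sets up a template shared by both hard families. Theorem \ref{thm:coupon} is proved in Section \ref{sec:coupon} and Theorem \ref{thm:chain} in Section \ref{sec:chain}. The Appendix contains two computations with Gaussian phases.\\

\textbf{Notation.} We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, $\TV$ for the total variation distance, and $\KL$ for the Kullback--Leibler divergence. The function $\iota_C$ equals $0$ on $C$ and $+\infty$ elsewhere. A tilde on $O$ or $\Omega$ hides polylogarithmic factors. A measure $\mu\propto e^{-U}$ has \emph{variance proxy} $\varsigma^2$ if $U-\|\cdot\|^2/(2\varsigma^2)$ is convex.

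\subsection{Connection to convex optimisation on $\R^d$}\label{sec:opt}

The strongly convex version of FISTA minimises $f+g$ to relative accuracy $\epsilon$ with $O(\sqrt\kappa\ln(1/\epsilon))$ evaluations of $\nabla f$ and $\prox_{hg}$ \cite{BT,Nes}. In the Fenchel game of \cite[Section 4.5.3]{WAL}, one hands $g$ to the minimising player, and the regret bound is unchanged.

Smooth sampling is almost as favourable. For $g=0$, $\kappa\le2$ and a known mode, $d^{o(1)}$ gradient queries give total variation error $1/10$ \cite{OAI}, and $O(\ln d)$ rounds of polynomially many queries also suffice \cite{ZSug}. From a warm start, the accelerated factor $\sqrt\kappa$ is attainable as well \cite{CCLZ,YGC}.

Theorem \ref{thm:chain} shows that neither the $d^{o(1)}$ query bound nor the logarithmic round bound has a proximal version. In particular, no choice of strategies in a sampling game, and no discretisation of any diffusion, gives a dimension-free rate if it accesses $g$ through (O1)--(O4). Since
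\[
(\kappa^2d)^{1/5}=\sqrt\kappa\,\big(d/\sqrt\kappa\big)^{1/5},
\]
the bound of Theorem \ref{thm:coupon} exceeds the FISTA rate by a power of $d$ whenever $\kappa\le d^{2-\delta}$ for a fixed $\delta>0$.

In our instances, $e^{-f}$ is an explicit product measure and $e^{-g}$ is strongly log-concave. Each factor is easy to sample on its own, so the difficulty lies in multiplying them. This has the following consequence for posterior sampling with a diffusion prior.

\begin{corollary}[Denoiser oracles]\label{cor:denoiser}
Let $f$ and $\mathcal G$ be as in Theorem \ref{thm:coupon}. Suppose that an algorithm samples from $\pi$ with total variation error at most $1/2$, for every $g\in\mathcal G$, whenever each of its queries $(y,h)$ is answered by a point within distance $\sqrt h\exp(-\ln^2d)$ of the mean of $\mu^g_{y,h,1}$. Then its worst-case number of queries exceeds \eqref{eq:N}.
\end{corollary}

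The proof is given in Section \ref{sec:coupon-end}.

\subsection{Heuristics for hiding a potential from proximal oracles}\label{sec:heur}

This subsection is informal and ignores logarithms. A restricted Gaussian query with a large step can see the whole of $g$, so we must arrange that large steps are useless.

\paragraph{A gate that only small steps can open.} On a block of $m\asymp d$ coordinates, consider
\begin{equation}\label{eq:b}
b(x):=\frac1{\sqrt m}\sum_{i=1}^m\cos(\omega x_i).
\end{equation}
Under a Gaussian with variance much larger than $\omega^{-2}$, we have $b=O(1)$, wherever the Gaussian is centred. On the other hand, a term $-\theta b$ in $f$ moves $b$ to a value of order $\theta$. Such a term is compatible with condition number $\kappa$ as long as
\begin{equation}\label{eq:budget}
\theta\omega^2\lesssim\kappa\sqrt d .
\end{equation}
We let $g$ depend on hidden parameters only where $b$ is large. The target lives in this region, but a query enters it only if its noise variance is at most about $\omega^{-2}$.

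\paragraph{Half-spaces that appear one at a time.} For Theorem \ref{thm:coupon}, we place a maximum of $n$ hidden affine functions behind the gate. It forces the target into $n$ half-spaces. This costs energy of order $n$, so we need $\theta\approx\sqrt n$. A query that opens the gate has resolution $1/\omega$, and for $\omega\approx n$ it sees only the largest affine function. About $n$ queries are then needed, and \eqref{eq:budget} allows $n\approx(\kappa^2d)^{1/5}$.

\paragraph{Valves that absorb a proximal step.} An exact proximal query defeats this construction, because it has no noise and a large step at the same time. For Theorem \ref{thm:chain}, we replace the maximum by a chain of $n$ constraints, each of which pulls on the next hidden direction. Every constraint contains its own statistic of the form \eqref{eq:b}, with hidden phases. We call this statistic a \emph{valve}.

Moving a valve by one unit costs $O(1)$ nats of entropy. It therefore acts as a stiff spring under the target, and the pull travels along the whole chain. The same move requires a Euclidean displacement of only $1/\omega$. A query with little noise therefore relaxes a new constraint through its valve, and the pull dies out after $O(\ln n)$ links. Thus the gate stops the noisy queries and the valves stop all the others. Here $\theta\approx n^2$ and $\omega\approx n$, so \eqref{eq:budget} gives $n\approx d^{1/8}$.

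\paragraph{Proof roadmap.} Each proof has three steps. We first find an event that the target satisfies with high probability and that depends on all hidden directions. We then show that a query is answered in nearly the same way by a smaller potential, from which some hidden directions have been deleted. Finally, we couple the algorithm to a run on the smaller potentials, whose output cannot satisfy the event.

\subsection{Related work}\label{sec:related}

\paragraph{Acceleration and composite sampling.} Accelerated entropy decay for underdamped Langevin dynamics was proved in \cite{Lu}, and with the canonical Euclidean rates in \cite{BN}. The accelerated algorithms of \cite{CCLZ,YGC} treat smooth potentials. Samplers based on projections or proximal maps include \cite{BEL,Per,DMP,DL}. The RGO model for \eqref{eq:target} is due to \cite{STL,LST}, and the best upper bound we know in that model is that of \cite{LC}.

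\paragraph{Lower bounds for log-concave sampling.} For smooth potentials with fixed condition number, \cite{CDL} proves a logarithmic lower bound using Gaussian targets. Zhou and Suzuki \cite{ZS} raise it to $\exp(\Omega(\ln^{1/3}d))$ queries, and Dogariu \cite{Dog} proves that $\Omega(\ln d)$ rounds are necessary. By \cite{OAI}, no polynomial bound is possible in that setting. The almost linear round bounds of \cite{ZWS} include composite targets, but there they require exponentially small error. We know of no published lower bound for well-conditioned composite sampling at constant accuracy that is polynomial in $d$ and allows RGO queries.

\paragraph{Posterior sampling.} With a general prior, posterior sampling from scores is intractable under cryptographic assumptions \cite{GJP}. Positive results for linear Gaussian measurements are given in \cite{BH,XGP}. Corollary \ref{cor:denoiser} is unconditional, and both its prior and its likelihood are strongly log-concave.

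\paragraph{Origin of the techniques.} Maxima of hidden affine functions go back to Nemirovski \cite{Nem}. Chains with flat regions were used against proximal oracles by Woodworth and Srebro \cite{WS}, and we follow the usual truncation argument for such chains. Gates appear in the sampling lower bounds of \cite{ZS,Dog}. Encoding information in a fine-scale phase, which Gaussian smoothing erases, is an idea of \cite{GJP}. What we add is a convex gate that is driven by a well-conditioned $f$, together with the valves that control the oracle at all temperatures.

\section{Assumptions and preliminaries}\label{sec:prelim}

All inequalities between parameters are asserted for $d\ge d_0$, uniformly in $\kappa$. We fix
\[
a:=\ln^2d,\qquad \varepsilon:=e^{-a^2/20},\qquad m:=\lfloor d/3\rfloor,\qquad \cB:=\{z\in\R^m:\|z\|\le2\sqrt m\},
\]
and write $\xi=(x,w,z)\in\R^m\times\R^{d-2m}\times\R^m$. Note that $B^2\varepsilon$ tends to zero faster than any power of $d$.

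\paragraph{Basic facts.} We use the following standard estimates.
\begin{enumerate}[label=(F\arabic*)]
\item (Hoeffding's inequality.) If $S=p^{-1/2}\sum_{i=1}^pX_i$ with independent $X_i\in[-1,1]$, then $\PP(\pm(S-\E S)\ge s)\le e^{-s^2/2}$. We combine this with the identity $\E\cos(\omega X+\varphi)=e^{-\omega^2\sigma^2/2}\cos(\omega y+\varphi)$ for $X\sim\cN(y,\sigma^2)$.
\item (Spherical caps, \cite[Lemma 2.2]{Ball}.) If $u$ is uniform on the unit sphere of a subspace of $\R^m$ of dimension at least $m/2$, and $z\in\cB$, then $\PP(|\langle u,z\rangle|>a)\le2e^{-a^2/16}$.
\item (Strong log-concavity, \cite[Chapters 4, 5 and 9]{BGL}.) If $\mu$ has variance proxy $\varsigma^2$ and $\phi$ is $1$-Lipschitz, then for all $s>0$ and all probability measures $\mu'$,
\[
\Var_\mu\phi\le\varsigma^2,\qquad \mu(|\phi-\E_\mu\phi|\ge s)\le2e^{-s^2/(2\varsigma^2)},\qquad|\E_{\mu'}\phi-\E_\mu\phi|\le\varsigma\sqrt{2\KL(\mu'\|\mu)} .
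\]
\item (Reweighting.) Let $\mu'=F\mu/Z$ with $0\le F\le1$ and $Z=\E_\mu F>0$. Then
\[
\TV(\mu',\mu)=\E_\mu(1-F/Z)_+\le1-Z\le\mu(F<1),\qquad\KL(\mu'\|\mu)\le\ln(1/Z).
\]
\end{enumerate}

\paragraph{The template.} Let $L\ge1$, $\omega,\theta,R>0$ and $J\in\mathbb N$ be parameters, and let $b$ be given by \eqref{eq:b}. Define
\[
q(\xi):=\tfrac14\big(L\|x\|^2+\|w\|^2+\|z\|^2\big),\qquad\rho\propto e^{-2q+\theta b},\qquad c:=\E_\rho b,\qquad v(x):=b(x)-c .
\]
Under $\rho$, the variables $x,w,z$ are independent, and $w,z$ are standard Gaussian. All our instances have the form
\begin{equation}\label{eq:template}
f=q-(\theta+JR)\,b,\qquad g=q+\iota_C(z)+R\sum_{j=1}^J\max\{0,\;2v,\;v+\ell_j(w,z)\}.
\end{equation}
The hidden parameters enter only through the set $C$ and the \emph{links} $\ell_j$. We will often use that the third entry of a maximum in \eqref{eq:template} can be dropped wherever $\ell_j\le0$ or $v+\ell_j\le0$.

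\begin{assumption}[Parameters]\label{ass}
\leavevmode
\begin{enumerate}[label=\roman*),nosep]
\item We have $\omega^2\ge aL$ and $(\theta+2JR)\,\omega^2\le L\sqrt m/8$.
\item The set $C\subset\cB$ is closed and convex, and the origin is an interior point.
\item Each $\ell_j$ is either identically $-\infty$, or the sum of a finite convex function of $z$ and a $C^2$ function of $w_j$ whose Hessian has operator norm at most $1/(8R)$. Here $w_1,\dots,w_J$ are disjoint blocks of $w$. Moreover, $\ell_j(0)<\sqrt m/2$.
\end{enumerate}
\end{assumption}

Part i) implies $\theta\le\sqrt m/(8a)$. The first lemma locates the gate under $\rho$.

\begin{lemma}\label{lem:mean}
Under Assumption \ref{ass}, we have $\theta/4\le c\le\theta+1$ and $\rho(|v|>a)\le2e^{-a^2/2}$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:mean}.
\end{proof}

\begin{lemma}[Admissibility]\label{lem:adm}
Under Assumption \ref{ass}, the pair $(f,g)$ is $2L$-admissible, the function $g-\frac18\|\cdot\|^2$ is convex, and
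\begin{equation}\label{eq:pi}
\pi=\frac1Z\,\mathbf 1_C(z)\,e^{-H}\rho,\qquad H:=R\sum_{j=1}^J\max\{|v|,\ell_j\},\qquad Z:=\E_\rho[\mathbf 1_Ce^{-H}].
\end{equation}
\end{lemma}

\begin{proof}
The Hessian of $b$ has operator norm at most $\omega^2/\sqrt m$. Part i) of the assumption thus gives $\frac38I_d\preceq\nabla^2f\preceq\frac58LI_d$.

Each entry of the $j$-th maximum in \eqref{eq:template} becomes convex after adding $\frac{\omega^2}{\sqrt m}\|x\|^2+\frac1{16R}\|w_j\|^2$, and hence so does the maximum. The last term of $g$ therefore becomes convex after adding $\frac L{16}\|x\|^2+\frac1{16}\|w\|^2$. Since $q-\frac L{16}\|x\|^2-\frac1{16}\|w\|^2-\frac18\|\xi\|^2$ is convex, so is $g-\frac18\|\cdot\|^2$.

By Lemma \ref{lem:mean}, $v(0)=\sqrt m-c>\sqrt m/2>\ell_j(0)$. Hence $g=q+2JRv$ near the origin. As $\nabla b(0)=0$, both $f$ and $g$ have zero gradient there. Finally, \eqref{eq:pi} follows from $\max\{0,2v,v+\ell\}=v+\max\{|v|,\ell\}$.
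\end{proof}

The next lemma says that noisy queries leave the gate closed, whatever their centre.

\begin{lemma}[Closed gate]\label{lem:closed}
Under Assumption \ref{ass}, fix $(y,h,\lambda)$ and put $\sigma^{-2}:=\lambda L/2+1/h$. If $\omega^2\sigma^2\ge a$, then
\[
\mu^g_{y,h,\lambda}\big(v>a+1-\theta/4\big)\le e^{-a^2/2}.
\]
\end{lemma}

\begin{proof}
Conditionally on $(w,z)$, the law of $x$ is a Gaussian $\cN(y',\sigma^2I_m)$ reweighted by a positive non-increasing function of $b(x)$. A non-increasing and a non-decreasing function of the same random variable have non-positive covariance. The reweighting therefore cannot increase the probability of $\{b>a+1\}$. Under the Gaussian, $\E b\le\sqrt me^{-a/2}\le1$, so this probability is at most $e^{-a^2/2}$ by (F1). It remains to use $c\ge\theta/4$.
\end{proof}

In both constructions, $(u_1,\dots,u_n)$ is a uniformly random orthonormal frame in $\R^m$, with $n\le m/2$. We write $t_j:=\langle u_j,z\rangle$, and $z^\perp$ for the component of $z$ orthogonal to the frame. Conditionally on any set of the other frame vectors, $u_j$ is uniform on the unit sphere of their orthogonal complement, so (F2) applies.

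\section{Hidden half-spaces and unit-temperature oracles}\label{sec:coupon}

In this section we prove Theorem \ref{thm:coupon}. Set
\[
L=\kappa/2,\qquad\Lambda=(L^2d)^{1/5},\qquad n=\lfloor\Lambda/a^7\rfloor,\qquad\omega=\sqrt a\,\Lambda,\qquad K=\sqrt n,\qquad R=Ka^2,\qquad\theta=20Ka .
\]
Since $1\le L\le d^2$, we have $\sqrt L\le\Lambda\le d$ and $\Lambda\ge d^{1/5}$. Let $\delta_1,\dots,\delta_n$ be uniform on $[0,1]$, independent of each other and of the frame. In \eqref{eq:template}, take $J=1$, $C=\cB$ and
\[
\ell_1=K\max_{j\le n}s_j(z),\qquad s_j(z):=2a+\delta_j-t_j .
\]
Assumption \ref{ass} holds. Indeed, $\omega^2\ge aL$ and $\ell_1(0)\le\sqrt n(2a+1)<\sqrt m/2$, while
\[
(\theta+2R)\,\omega^2\le3a^3\sqrt n\,\Lambda^2\le3a^{-1/2}\Lambda^{5/2}=3L\sqrt{d/a}\le L\sqrt m/8 .
\]
The family $\mathcal G$ consists of all realisations of $g$. We write $g^{-j}\le g$ for the function obtained by deleting $s_j$ from the maximum. It also satisfies Assumption \ref{ass}.

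\subsection{Location of the target}

\begin{proposition}\label{prop:coupon-target}
For every $g\in\mathcal G$, the event $\mathcal S:=\{z\in\cB,\ \min_jt_j>a\}$ satisfies $\pi(\mathcal S)\ge1-e^{-n}$.
\end{proposition}

\begin{proof}
Consider the event that $|v|\le a$, that $\|z^\perp\|^2\le2m$, and that $t_j\in[2a+1,2a+2]$ for all $j$. On it we have $z\in\cB$ and $\ell_1\le0$, so $H\le Ra$. By Lemma \ref{lem:mean} and Markov's inequality, its $\rho$-probability is at least $3^{-n-1}e^{-n(2a+2)^2/2}$. Hence $Z\ge\exp(-3na^2-\sqrt na^3)$ in \eqref{eq:pi}.

If $\min_jt_j\le a$, then $H\ge RKa=na^3$. Therefore $\pi(\mathcal S^c)\le\exp(-na^3+3na^2+\sqrt na^3)\le e^{-n}$.
\end{proof}

\subsection{Information in a single query}

We attach a reference point $\bar z$ to some of the queries. It depends only on the query and not on the hidden parameters.
\begin{itemize}[nosep]
\item For a query (O1) at a point $(x,w,z)$ with $z\in\cB$, let $\bar z:=z$.
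\item For a query (O2) with $h\le2/\Lambda^2$, let $\bar z$ be the mean of $\nu_0\propto\mathbf 1_\cB(z)\exp(-\frac14\|z\|^2-\frac1{2h}\|z-y_z\|^2)$, where $y_z$ is the $z$-block of $y$.
\end{itemize}
For these queries, define the \emph{lead} of index $j$ by
\[
\Gamma_j:=s_j(\bar z)-\max_{i\ne j}s_i(\bar z).
\]
For all other queries, put $\Gamma_j:=-\infty$. At any query, at most one index has a positive lead.

\begin{proposition}\label{prop:coupon-query}
Fix $j$, the parameters $(u_i,\delta_i)_{i\ne j}$, and a query of type \textup{(O1)} or \textup{(O2)}. Let $D_j$ be the total variation distance between the laws of the answers for $g$ and for $g^{-j}$. Then, averaging over $(u_j,\delta_j)$,
\[
\E\big[D_j\mathbf 1_{\{\Gamma_j\le0\}}\big]\le\Delta+B\varepsilon,\qquad\Delta:=4a/\Lambda .
\]
\end{proposition}

\begin{proof}
Since $\delta_j$ is uniform on $[0,1]$ and independent of the rest, $\PP(-\Delta\le\Gamma_j\le0)\le\Delta$. It remains to treat the event $\Gamma_j<-\Delta$.

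For a query (O1), the functions $g$ and $g^{-j}$ then agree near the query point, so $D_j=0$. For a query (O2), put $\mu:=\mu^{g^{-j}}_{y,h,1}$. By (F4), $D_j\le B\,\mu(g\ne g^{-j})$. We distinguish two cases.

\emph{Large steps.} Let $h>2/\Lambda^2$. Then $L/2+1/h\le\Lambda^2=\omega^2/a$, so Lemma \ref{lem:closed} applies to $g^{-j}$. The measure $\mu$ does not depend on $u_j$, and it is supported on $\{z\in\cB\}$. By Lemma \ref{lem:closed} and (F2), a sample from $\mu$ satisfies $v\le a+1-5Ka$ and $|t_j|\le a$ with probability at least $1-\varepsilon$, jointly over the sample and $u_j$. In that case
\[
v+Ks_j\le a+1-5Ka+K(3a+1)<0,
\]
so $g=g^{-j}$ at the sample.

\emph{Small steps.} Let $h\le2/\Lambda^2$. Conditionally on $(x,w)$, the law of $z$ under $\mu$ is $\nu_1$. Here $\nu_s\propto e^{-s\phi}\nu_0$ for $s\in[0,1]$, and $\phi$ is a convex function with Lipschitz constant at most $RK=na^2$. Each $\nu_s$ has variance proxy $h$. For a unit vector $u$, (F3) gives
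\[
\Big|\frac{\dd}{\dd s}\E_{\nu_s}\langle u,z\rangle\Big|=\big|\Cov_{\nu_s}(\langle u,z\rangle,\phi)\big|\le hna^2\le a/\Lambda .
\]
Applying (F3) again, we obtain $\mu(|\langle u,z-\bar z\rangle|>\Delta/2)\le2e^{-a^2/4}$.

If $\Gamma_j<-\Delta$, choose $i\ne j$ with $s_i(\bar z)>s_j(\bar z)+\Delta$, and use the last bound for $u_i$ and $u_j$. With $\mu$-probability at least $1-4e^{-a^2/4}\ge1-\varepsilon$, we have $s_i(z)>s_j(z)$, and so $g=g^{-j}$.
\end{proof}

\subsection{Overall lower bound}\label{sec:coupon-end}

\begin{proof}[Proof of Theorem \ref{thm:coupon}]
Admissibility follows from Lemma \ref{lem:adm}. Let the algorithm make $N$ queries, where $N$ is at most \eqref{eq:N}. Then $N/n\le1.4/\ln d$.

Draw $g$ at random. Let $\mathcal R$ be the run of the algorithm on $g$, and $\mathcal R_j$ its run on $g^{-j}$. Couple the two runs by using the same internal randomness and, as long as they agree, a maximal coupling of each answer. Let $E_j$ be the event that they ever disagree. The probability that the first disagreement occurs at step $k$ is at most
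\[
\PP\big(\Gamma_j>0\text{ at step $k$ of }\mathcal R\big)+\E\big[D_j\mathbf 1_{\{\Gamma_j\le0\}}\text{ at step $k$ of }\mathcal R_j\big].
\]
The run $\mathcal R_j$ is conditionally independent of $(u_j,\delta_j)$ given the other hidden parameters. Proposition \ref{prop:coupon-query} therefore bounds the second term by $\Delta+B\varepsilon$. The first terms sum over $j$ to at most one. Hence some index $j$ satisfies
\[
\PP(E_j)\le N\big(1/n+\Delta+B\varepsilon\big)\le1.5/\ln d,
\]
where we used $\Delta\le4/(na^6)$.

By (F2), the output of $\mathcal R_j$ lies in $\mathcal S$ with probability at most $2e^{-a^2/16}$. The output of $\mathcal R$ thus lies in $\mathcal S$ with probability at most $1.5/\ln d+2e^{-a^2/16}$. By Proposition \ref{prop:coupon-target}, the average of $\TV(\Law(\widehat\xi),\pi)$ over $g$ is at least $1-2/\ln d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:denoiser}]
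Suppose that the number of queries is at most \eqref{eq:N}, and hence at most $d$. Answer each denoiser query by the average of the $B$ samples from one query (O2). By (F3), the mean squared error is at most $dh/B$. By Chebyshev's inequality, all answers have the required accuracy except with probability $d^2e^{2a}/B=o(1)$. Replacing any inaccurate answer by the exact mean gives a valid oracle and changes the output law by $o(1)$. The simulation therefore has total variation error at most $1/2+o(1)$ for every $g\in\mathcal G$, which contradicts Theorem \ref{thm:coupon}.
\end{proof}

\section{A chain with valves and oracles at all temperatures}\label{sec:chain}

We now prove Theorem \ref{thm:chain}. The parameters are redefined as
\[
L=1,\qquad J=n=\lfloor d^{1/8}/a^2\rfloor,\qquad K=na,\qquad\omega=Ka,\qquad R=T=4na^2,\qquad\theta=20KT .
\]
Let $w_1,\dots,w_n$ be disjoint blocks of $w$, each of dimension $p=\lfloor m/n\rfloor$. Let the phases $\varphi_{ji}$ be uniform on $[0,2\pi)$, independent of each other and of the frame. With the convention $t_0:=T$, define the valves and links by
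\begin{equation}\label{eq:links}
b_j(w):=\frac1{\sqrt p}\sum_{i=1}^p\cos(\omega w_{ji}+\varphi_{ji}),\qquad\ell_j:=b_j(w)+K\big(t_{j-1}-t_j-a^2\big),\qquad j=1,\dots,n .
\end{equation}
Take $C=\{z\in\cB:|t_j|\le T\text{ for all }j\le n\}$. Assumption \ref{ass} holds: we have $\omega^2\ge a$ and $\sqrt p\ge n^{7/2}a^8/2$, and therefore
\[
(\theta+2nT)\,\omega^2\le88n^4a^7\le88\sqrt d/a\le\sqrt m/8,\qquad\frac{\omega^2}{\sqrt p}\le\frac1{8T},\qquad\ell_j(0)\le\sqrt p+KT<\sqrt m/2 .
\]
Again, $\mathcal G$ consists of all realisations of $g$.

For $0\le k\le n$, let $g_k$ be obtained from $g$ by replacing $\ell_j$ with $-\infty$ and dropping the constraint $|t_j|\le T$, for all $j>k$. Then $g_0\le g_1\le\dots\le g_n=g$, and each $g_k$ satisfies Assumption \ref{ass}. The function $g_k$ depends only on
\[
\cH_k:=(u_j,\varphi_j)_{j\le k},\qquad\text{where }\varphi_j:=(\varphi_{ji})_{i\le p}.
\]

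\subsection{Location of the target}

Under the target, the valves are too stiff to absorb the pull of the chain.

\begin{proposition}\label{prop:chain-target}
For every $g\in\mathcal G$, the event $\mathcal S:=\{z\in\cB,\ t_n>T/4\}$ satisfies $\pi(\mathcal S)\ge1-e^{-n}$.
\end{proposition}

\begin{proof}
Under $\rho$, we have $|\E b_j|\le\sqrt pe^{-\omega^2/2}\le1$. Consider the event that $|v|\le a$, that $\|z^\perp\|^2\le2m$, and that $b_j\le a+1$ and $t_j\in[T-1,T]$ for all $j$. On it we have $z\in C$, because $nT^2\le m$. We also have $\ell_j\le a+1+K(1-a^2)<0$ for all $j$, so $H\le nTa$. By Lemma \ref{lem:mean} and (F1), the event has $\rho$-probability at least $3^{-n-1}e^{-nT^2/2}$. Hence $Z\ge e^{-nT^2}$ in \eqref{eq:pi}.

Now suppose that $t_n\le T/4$. The sum of the links telescopes, and since $na^2=T/4$,
\[
\sum_{j=1}^n\ell_j=\sum_{j=1}^nb_j+K\big(T-t_n-na^2\big)\ge\sum_{j=1}^nb_j+\frac{KT}2 .
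\]
Thus either $\sum_jb_j\le-KT/4$, or $H\ge T\sum_j\ell_j\ge KT^2/4=naT^2/4$. By (F1), applied to all $np$ cosines, the first alternative has $\rho$-probability at most
\[
\exp\big(-(KT/4-n)^2/(2n)\big)\le\exp(-na^2T^2/50).
\]
We conclude that $\pi(t_n\le T/4)\le e^{nT^2}\big(e^{-na^2T^2/50}+e^{-naT^2/4}\big)\le e^{-n}$.
\end{proof}

\subsection{Information in a single query}

Put $r:=\lceil\ln T\rceil$. We show that a query sees at most $r$ new links.

\begin{proposition}\label{prop:chain-query}
Let $k+r\le n$. Fix $\cH_k$ and a query of any of the types \textup{(O1)--(O4)}. Let $D$ be the total variation distance between the laws of the answers for $g$ and for $g_{k+r}$. Then $\E D\le B\varepsilon$, where the expectation is over the remaining hidden parameters.
\end{proposition}

The proof uses three lemmas. The first says that undiscovered directions and valves take small values.

\begin{lemma}\label{lem:blind}
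Let $\xi$ be a random point with $z\in\cB$ that is conditionally independent of $(u_j,\varphi_j)_{j>k}$ given $\cH_k$. With conditional probability at least $1-3ne^{-a^2/16}$, we have $|t_j|\le a$ and $b_j\le a$ for all $j>k$.
\end{lemma}

\begin{proof}
Condition on $\xi$ and $\cH_k$. Apply (F2) to $u_j$ and (F1) to the uniform phases $\varphi_j$, and take a union bound.
\end{proof}

The second lemma bounds the cost of moving a valve, uniformly in the centre and the variance of the noise.

\begin{lemma}[Cost of moving a valve]\label{lem:valve}
Fix $y\in\R^p$, $\sigma>0$ and $V\ge0$ with $V+a\le\sqrt p/6$. Let $w_j\sim\cN(y,\sigma^2I_p)$ be independent of $\varphi_j$. With probability at least $1-2e^{-a^2/2}$ over $\varphi_j$,
\[
\PP\big(b_j\le-V\,\big|\,\varphi_j\big)\ge\exp\Big(-20(V+a)^2\big(1+(\omega\sigma)^{-2}\big)\Big).
\]
\end{lemma}

\begin{proof}
See Appendix \ref{app:valve}.
\end{proof}

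The exponent in Lemma \ref{lem:valve} grows like $\sigma^{-2}$ as $\sigma\to0$. So does the cost of shifting $z$, but without the small factor $\omega^{-2}$. This comparison gives a contraction along the chain that is uniform in the temperature. To state it, fix $(y,h,\lambda)$ and write
\[
\mu_j:=\mu^{g_j}_{y,h,\lambda},\qquad\sigma^{-2}:=\lambda/2+1/h,\qquad\tau_j:=\max\{0,\E_{\mu_j}t_j\}.
\]
By Lemma \ref{lem:adm}, each $\mu_j$ has variance proxy $2\sigma^2$. The constraint $|t_j|\le T$ and the convention $t_0=T$ give $\tau_j\le T$.

\begin{lemma}[Decay along the chain]\label{lem:decay}
Suppose that $\omega^2\sigma^2\le a$, and fix $j<n$ and $\cH_j$. With probability at least $1-4e^{-a^2/16}$ over $(u_{j+1},\varphi_{j+1})$,
\[
\tau_{j+1}\le\tau_j/e+2a .
\]
\end{lemma}

\begin{proof}
Put $V:=K\tau_j$, so that $V+a\le KT+a\le\sqrt p/6$. The function $g_j$ depends on $w_{j+1}$ only through $q$. Under $\mu_j$, this block is therefore Gaussian with covariance $\sigma^2I_p$, and independent of $z$.

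We apply (F2) to the point $\E_{\mu_j}z\in\cB$, and Lemma \ref{lem:valve} to the valve $b_{j+1}$. With the stated probability, both of the following hold:
\begin{equation}\label{eq:good}
|\E_{\mu_j}t_{j+1}|\le a,\qquad\mu_j(b_{j+1}\le-V)\ge\exp\Big(-20(V+a)^2\big(1+(\omega\sigma)^{-2}\big)\Big).
\end{equation}
Assume \eqref{eq:good} from now on. Since $\sigma^2\le a/\omega^2\le1/100$, (F3) shows that the event
\[
E:=\{t_j\le\tau_j+1,\ |t_{j+1}|\le a+1\}
\]
has $\mu_j$-probability at least $1/2$. It is independent of $\{b_{j+1}\le-V\}$. On the intersection of the two events, we have $|t_{j+1}|\le T$ and
\[
\ell_{j+1}\le-V+K(\tau_j+a+2-a^2)\le0,
\]
so that $g_{j+1}=g_j$.

The measure $\mu_{j+1}$ is $\mu_j$ reweighted by $e^{-\lambda(g_{j+1}-g_j)}\le1$, and this weight equals one on the intersection. Hence (F4) and \eqref{eq:good} yield
\[
\KL(\mu_{j+1}\|\mu_j)\le21(V+a)^2\big(1+(\omega\sigma)^{-2}\big).
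\]
By (F3), and because $\omega=Ka$ and $K\ge a$,
\[
\E_{\mu_{j+1}}t_{j+1}\le a+2\sigma\sqrt{\KL(\mu_{j+1}\|\mu_j)}\le a+10(K\tau_j+a)\frac{\sqrt{\omega^2\sigma^2+1}}{\omega}\le a+(\tau_j+1)\frac{10\sqrt{a+1}}a .
\]
The last fraction is at most $1/e$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chain-query}]
Write $k':=k+r$. For types (O2) and (O3), we prove the single-sample bound
\begin{equation}\label{eq:single}
\E\,\TV\big(\mu^g_{y,h,\lambda},\mu_{k'}\big)\le\varepsilon\qquad\text{for all }(y,h,\lambda).
\end{equation}
The claim for $B$ samples then follows by a union bound.

Draw $\xi\sim\mu_{k'}$. By (F4), it suffices to show that $g(\xi)=g_{k'}(\xi)$ with probability at least $1-\varepsilon$, jointly over $\xi$ and the hidden parameters. Lemma \ref{lem:blind} applies at index $k'$. We may thus assume that $|t_j|\le a$ and $b_j\le a$ for all $j>k'$, at a cost of $3ne^{-a^2/16}$ in probability. The constraints $|t_j|\le T$ then hold, and it remains to check that the links with $j>k'$ can be dropped.

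\emph{Much noise.} Let $\omega^2\sigma^2\ge a$. By Lemma \ref{lem:closed}, we have $v\le a+1-5KT$ except with probability $e^{-a^2/2}$. Since $t_{k'}\le T$, every link with $j>k'$ satisfies $\ell_j\le a+KT$. Hence $v+\ell_j<0$.

\emph{Little noise.} Let $\omega^2\sigma^2<a$. Apply Lemma \ref{lem:decay} for $j=k,\dots,k'-1$. Except with probability $4re^{-a^2/16}$,
\[
\tau_{k'}\le Te^{-r}+\frac{2ae}{e-1}\le4a .
\]
By (F3), we then have $t_{k'}\le4a+1$ except with probability $2e^{-1/(4\sigma^2)}\le2e^{-a^2}$. Every link with $j>k'$ therefore satisfies $\ell_j\le a+K(5a+1-a^2)<0$.

In both cases the exceptional probabilities sum to less than $\varepsilon$. This proves \eqref{eq:single}.

\emph{Proximal queries.} The measure $\mu^g_{y,h/\lambda,\lambda}$ is proportional to $\exp(-\lambda[g+\|\cdot-y\|^2/(2h)])$. The function in brackets is closed and strongly convex, and its domain has non-empty interior. As $\lambda\to\infty$, the measure thus converges weakly to the point mass at $\prox_{hg}(y)$. The same is true for $g_{k'}$. If the two proximal points differ, the total variation distance between the two measures tends to one. Fatou's lemma and \eqref{eq:single} give
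\[
\PP\big(\prox_{hg}(y)\ne\prox_{hg_{k'}}(y)\big)\le\varepsilon .
\]

\emph{Local queries.} If the query point has $z\notin\cB$, both functions equal $+\infty$ near it. Otherwise, apply Lemma \ref{lem:blind} at index $k$. With probability at least $1-\varepsilon$, all $j>k'\ge k+1$ satisfy $|t_j|<T$ and $\ell_j\le a+K(2a-a^2)<0$. In that case $g=g_{k'}$ in a neighbourhood of the query point.
\end{proof}

\subsection{Overall lower bound}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Admissibility follows from Lemma \ref{lem:adm}. Let the algorithm use $N\le d^{1/8}/\ln^5d$ rounds. Since $T\le4d^{1/8}$, we have $r\le\frac18\ln d+3$, and therefore $Nr<n$.

Draw $g$ at random. Consider an auxiliary run in which the queries of round $i$ are answered using $g_{ir}$. Given $\cH_{(i-1)r}$, the history of this run before round $i$ is independent of the remaining hidden parameters. Proposition \ref{prop:chain-query} thus applies conditionally to each query of round $i$, with $k=(i-1)r$.

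Couple the auxiliary run to the true run by using the same internal randomness and, as long as they agree, a maximal coupling of each answer. There are at most $NB$ queries, so the runs disagree with probability at most $NB^2\varepsilon$.

The output of the auxiliary run is conditionally independent of $u_n$ given $\cH_{Nr}$. By (F2) and $T/4>a$, it lies in $\mathcal S$ with probability at most $2e^{-a^2/16}$. Together with Proposition \ref{prop:chain-target}, this gives
\[
\E\,\TV\big(\Law(\widehat\xi\,|\,g),\pi\big)\ge1-e^{-n}-2e^{-a^2/16}-NB^2\varepsilon\ge1-1/d .
\]
Some $g\in\mathcal G$ attains this bound.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:mean}}\label{app:mean}

For $s\in[0,1/4]$, let $X$ have density proportional to $\exp(-Lx^2/2+s\cos(\omega x))$ on $\R$, and put $\psi(s):=\E_s\cos(\omega X)$. Under $\rho$, the coordinates of $x$ are independent copies of $X$ with $s=\theta/\sqrt m\le1/4$. Hence $c=\sqrt m\,\psi(\theta/\sqrt m)$, and the tail bound for $v$ follows from (F1).

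Since $\omega^2\ge aL$, we have $0<\psi(0)=e^{-\omega^2/(2L)}\le m^{-1/2}$. Moreover, $\psi'(s)=\Var_s\cos(\omega X)\le1$. The density at parameter $s$ is at least $e^{-2s}$ times the density at parameter $0$. Therefore
\[
\psi'(s)\ge e^{-2s}\Var_0\cos(\omega X)=\frac{e^{-2s}}2\big(1-e^{-\omega^2/L}\big)^2\ge\frac14 .
\]
Integrating from $0$ to $\theta/\sqrt m$ gives $\theta/4\le c\le\theta+1$.\qed

\subsection{Proof of Lemma \ref{lem:valve}}\label{app:valve}

Put $s:=\omega\sigma$ and $\Theta_i:=\omega w_{ji}+\varphi_{ji}$. Given the phases, the $\Theta_i$ are independent Gaussians with variance $s^2$; call their joint law $P$. Let
\[
\eta:=\frac{3(V+a)}{\sqrt p}\le\frac12,\qquad\Psi(\vartheta):=\vartheta+\eta\sin\vartheta .
\]
The map $\Psi$ is a diffeomorphism of $\R$. Let $Q$ be the law of $(\Psi(\Theta_i))_{i\le p}$ given the phases, and let
\[
A:=\Big\{\vartheta\in\R^p:\ p^{-1/2}\sum_i\cos\vartheta_i\le-V\Big\}.
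\]
We have to bound $P(A)$ from below. We show that $Q$ charges $A$ and is close to $P$ in relative entropy.

\emph{The measure $Q$ charges $A$.} By Taylor's theorem,
\[
\cos\Psi(\vartheta)\le\cos\vartheta-\eta\sin^2\vartheta+\tfrac12\eta^2\sin^2\vartheta .
\]
After averaging over the phases, the $\Theta_i$ are independent and uniform modulo $2\pi$. Thus $\E\cos\Psi(\Theta_i)\le-\eta/2+\eta^2/4\le-3\eta/8$, and $p^{-1/2}\sum_i\cos\Psi(\Theta_i)$ has mean at most $-(V+a)$. By (F1), $\E\,Q(A^c)\le e^{-a^2/2}$. By Markov's inequality, $Q(A)\ge1/2$ with probability at least $1-2e^{-a^2/2}$ over the phases.

\emph{The relative entropy is small.} Let $\Theta\sim\cN(\vartheta_0,s^2)$. The change of variables formula and the identity $\E[(\Theta-\vartheta_0)\sin\Theta]=s^2\E\cos\Theta$ give
\begin{align*}
\KL\big(\Law\Psi(\Theta)\,\|\,\Law\Theta\big)
&=\E\Big[\frac{2\eta(\Theta-\vartheta_0)\sin\Theta+\eta^2\sin^2\Theta}{2s^2}-\ln(1+\eta\cos\Theta)\Big]\\
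&=\E\Big[\frac{\eta^2\sin^2\Theta}{2s^2}+\eta\cos\Theta-\ln(1+\eta\cos\Theta)\Big]\le\frac{\eta^2}{2s^2}+\eta^2 .
\end{align*}
In the last step we used $u-\ln(1+u)\le u^2$ for $|u|\le1/2$. Summing over the coordinates, we obtain $2\KL(Q\|P)\le9(V+a)^2(2+s^{-2})$ for all phases.

Finally, the data processing inequality for the event $A$ gives $Q(A)\ln(1/P(A))\le\KL(Q\|P)+\ln2$. Whenever $Q(A)\ge1/2$, it follows that
\[
\ln\frac1{P(A)}\le9(V+a)^2(2+s^{-2})+\ln4\le20(V+a)^2(1+s^{-2}),
\]
as claimed.\qed

\end{document}
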